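\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathsf{C}}
\def\NN{\mathsf{N}}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\PPP{\mathcal{P}}
\def\Ker{\mathsf{Ker}}
\def\Sh{\mathsf{Sh}}
\def\id{\mathsf{id}}
\def\bx{\mathbin{\square}}
\def\botimes{\mathbin{\bar\otimes}}

\title[Eilenberg--Zilber theorem for path pairs]{A short proof of the Eilenberg--Zilber theorem for path pairs of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ivanov and Pavutnitskiy that the path chain complex of a box product of path pairs is isomorphic to the tensor product of the path chain complexes of the factors. The natural chain homotopy of the classical Eilenberg--Zilber theorem vanishes on the path chain complex of a box product for dimension reasons, so the classical homotopy equivalence restricts to an isomorphism. The proof needs the direct summand assumption for only one of the two factors.
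\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Path homology of digraphs and path complexes goes back to Grigor'yan, Lin, Muranov and Yau \cite{GLMY}. They showed that over a field its K\"unneth formula holds already for chain complexes \cite[Th.~7.6]{GLMY}. Ivanov and Pavutnitskiy \cite{IP} extended the theory to \emph{path pairs} $\PPP=(A,B)$, in which $A$ is a simplicial module and $B$ is a graded submodule stable under degeneracies and exterior faces. Their main theorem \cite[Th.~8.6]{IP} states that over a principal ideal domain, under freeness and splitting assumptions, the Eilenberg--Zilber map $\varepsilon$ and the Alexander--Whitney map $\alpha$ give mutually inverse isomorphisms
\begin{equation}\label{eq:intro}
\Omega\PPP\otimes\Omega\PPP'\cong\Omega(\PPP\bx\PPP').
\end{equation}
From it they derive product formulas for path complexes and for marked categories, groups and algebras.

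The purpose of this note is to prove that theorem, in full, by a simpler argument. The difficult point is the equation $\varepsilon\alpha=\id$ on $\Omega(\PPP\bx\PPP')$. The classical Eilenberg--Zilber theorem provides a natural homotopy $h$ with
\[
x-\varepsilon\alpha(x)=\partial h(x)+h(\partial x).
\]
By definition, $x$ belongs to $\Omega(\PPP\bx\PPP')$ when both $x$ and $\partial x$ are sums of classes of shuffled tensors $s_\nu b\otimes s_\mu b'$, where $b\in B_k$ and $b'\in B'_l$. Such a tensor is the image of a $(k+l)$-simplex of $\Delta^k\times\Delta^l$. This product has no non-degenerate simplices of dimension $k+l+1$, so $h$ kills the tensor. Thus $h(x)=h(\partial x)=0$ and $x=\varepsilon\alpha(x)$.

Let us compare this with earlier proofs. In \cite[Prop.~7.12]{GLMY} the corresponding step is a comparison of the coefficients of neighbouring lattice paths. Wang, Ren and Liu \cite{WRL} restrict $\varepsilon$ and $\alpha$ to the analogous complexes of hypergraphs and use a similar comparison. To carry it out for modules, \cite{IP} uses the Dold--Kan decomposition of $A\otimes A'$, a description of the image of $\varepsilon$ in these coordinates, the connectedness of a graph of shuffles, and a case analysis of the faces of pairs of surjections \cite[\S\S 6--8]{IP}. None of these is needed here. For regular path complexes there is also an approach through geometric realization, due to Li and Yu \cite{LY}.

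The work closest in method is that of Hepworth and Roff \cite[Th.~4.7, Lemma~4.8]{HR}. They use naturality to show that $\varepsilon$, $\alpha$ and $h$ respect filtrations of simplicial sets. Applying this to the length filtration of the nerve of a digraph, they obtain K\"unneth theorems for the magnitude-path spectral sequence, whose second page contains path homology by a theorem of Asao \cite{Asao}. So the idea of using the naturality of $h$ in this subject is already in \cite{HR}, in the setting of digraphs. Our contribution is the observation that $h$ is zero on the generators of any box product. This makes the metric, the filtration and the spectral sequence unnecessary, and it applies to all path pairs of modules.

We keep the division of the proof into two steps used in \cite{IP}, but we rely on no result of that paper. Section~\ref{sec:graded} contains the linear algebra step. In Section~\ref{sec:simplicial} we state the classical theorem and prove the vanishing of $h$. In Section~\ref{sec:pairs} we deduce \eqref{eq:intro}. For completeness, the appendix recalls the standard construction of $h$, although any natural homotopy serves equally well.

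\section{Graded submodules of chain complexes}\label{sec:graded}

Throughout, $\KK$ is a commutative ring, modules and tensor products are taken over $\KK$, and complexes are non-negatively graded.

\subsection{The complex \texorpdfstring{$\omega$}{omega}}
A graded submodule $D$ of a chain complex $C$ determines a subcomplex
\[
\omega(C,D)=\{x\in D\mid \partial x\in D\}.
\]
A chain map $f:C\to C'$ with $f(D)\subseteq D'$ takes $\omega(C,D)$ to $\omega(C',D')$.

\subsection{The complex \texorpdfstring{$\omega$}{omega} of a tensor product}
For graded submodules $D\subseteq C$ and $D'\subseteq C'$ we write $D\botimes D'$ for the image of $D\otimes D'$ in $C\otimes C'$. If $\KK$ is a principal ideal domain and $C,C'$ consist of free modules, then their submodules are free. In that case $D\otimes D'\to C\otimes C'$ is injective, and we identify $D\otimes D'$ with $D\botimes D'$.

The proof below is a shortened, basis-free form of the argument in \cite{IP}, where both $D$ and $D'$ are assumed to be direct summands.

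\begin{proposition}[{cf. \cite[Prop.~3.11]{IP}, \cite[\S 3]{WRL}}]\label{prop:tensor}
Let $C,C'$ be complexes of free modules over a principal ideal domain, with graded submodules $D,D'$. Suppose that at least one of $D\subseteq C$ and $D'\subseteq C'$ is a direct summand in every degree. Then
\[
\omega(C,D)\otimes\omega(C',D')=\omega(C\otimes C',D\otimes D').
\]
\end{proposition}

\begin{proof}
By symmetry we may suppose that $D'$ is a direct summand. Consider the maps $\delta:D\to C/D$ and $\delta':D'\to C'/D'$ induced by the differentials. Their kernels are $W=\omega(C,D)$ and $W'=\omega(C',D')$. The modules $D'$, $C'/D'$ and $W$ are free, so tensoring with any of them is exact.

The subcomplex $W\otimes W'$ lies in $D\otimes D'$, which gives one inclusion. Conversely, let $x$ and $\partial x$ lie in $D\otimes D'$. We have $\partial x=(\partial\otimes1)x+(1\otimes\partial)x$, with the usual Koszul signs, which do not affect kernels. Projecting this equation to $(C/D)\otimes C'$ and to $C\otimes(C'/D')$, we get
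\[
(\delta\otimes1)x=0\ \text{ in }(C/D)\otimes C',
\qquad
(1\otimes\delta')x=0\ \text{ in }C\otimes(C'/D').
\]
As $D'$ is a direct summand, the first equation holds already in $(C/D)\otimes D'$. Hence
\[
x\in\Ker\big(D\otimes D'\to(C/D)\otimes D'\big)=W\otimes D'.
\]
As $C'/D'$ is free, the second equation now holds already in $W\otimes(C'/D')$. Hence
\[
x\in\Ker\big(W\otimes D'\to W\otimes(C'/D')\big)=W\otimes W'.\qedhere
\]
\end{proof}

\section{Simplicial modules}\label{sec:simplicial}

\subsection{The classical Eilenberg--Zilber theorem}
Let $A$ be a simplicial module. We write $\CC A$ for the complex with components $A_n$ and differential $\sum(-1)^id_i$, and $\NN A$ for its quotient by the span of the degenerate elements. The class of $a\in A_n$ in $\NN_nA$ is denoted by $\overline a$. By the normalization theorem \cite[\S 8.3]{Weibel}, the projection $\rho:\CC A\to\NN A$ has a natural section which is a chain map. In particular, $\NN_nA$ is isomorphic to a direct summand of $A_n$. The tensor product of simplicial modules is given by $(A\otimes A')_n=A_n\otimes A'_n$.

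A shuffle $(\mu,\nu)\in\Sh(k,l)$ is a partition of $\{0,\dots,k+l-1\}$ into sequences $\mu_0<\dots<\mu_{k-1}$ and $\nu_0<\dots<\nu_{l-1}$. Put $s_\mu=s_{\mu_{k-1}}\cdots s_{\mu_0}$ and $s_\nu=s_{\nu_{l-1}}\cdots s_{\nu_0}$. The Eilenberg--Zilber and Alexander--Whitney maps are the natural chain maps
\[
\varepsilon:\NN A\otimes\NN A'\rightleftarrows\NN(A\otimes A'):\alpha
\]
given by
\begin{align}
\varepsilon(\overline a\otimes\overline{a'})
&=\sum_{(\mu,\nu)\in\Sh(k,l)}\mathsf{sgn}(\mu,\nu)\,\overline{s_\nu a\otimes s_\mu a'},
&& a\in A_k,\ a'\in A'_l,\label{eq:epsilon}\\
\alpha(\overline{a\otimes a'})
&=\sum_{i=0}^n\overline{d_{i+1}\cdots d_na}\otimes\overline{(d_0)^ia'},
&& a\in A_n,\ a'\in A'_n.\label{eq:alpha}
\end{align}
Here and below, ``natural'' refers to pairs of morphisms of simplicial modules, one in each variable.

\begin{theorem}[{\cite{EZ}, \cite[Th.~2.1a]{EM}}]\label{th:classical}
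We have $\alpha\varepsilon=\id$, and there are natural homomorphisms $h:\NN_n(A\otimes A')\to\NN_{n+1}(A\otimes A')$ such that
\begin{equation}\label{eq:homotopy}
\id-\varepsilon\alpha=\partial h+h\partial.
\end{equation}
\end{theorem}

A proof is recalled in Section~\ref{sec:appendix}.

\subsection{Vanishing of the homotopy}
Let $\KK[\Delta^k]$ be the free simplicial module on the standard $k$-simplex, and let $\iota_k=\id_{[k]}\in\KK[\Delta^k]_k$. For each $a\in A_k$ the formula $f\mapsto f^*(a)$ defines a morphism $\hat a:\KK[\Delta^k]\to A$ with $\hat a(\iota_k)=a$.

\begin{lemma}\label{lemma:vanishing}
Let $a\in A_k$, $a'\in A'_l$, $(\mu,\nu)\in\Sh(k,l)$ and $z=\overline{s_\nu a\otimes s_\mu a'}$. Then $h(z)=0$, and $\alpha(z)$ is a scalar multiple of $\overline a\otimes\overline{a'}$.
\end{lemma}

\begin{proof}
By naturality with respect to $\hat a$ and $\hat a'$, it is enough to treat the case $A=\KK[\Delta^k]$, $A'=\KK[\Delta^l]$, $a=\iota_k$, $a'=\iota_l$. Then $A\otimes A'=\KK[\Delta^k\times\Delta^l]$, and $\NN_m(A\otimes A')$ is free on the chains $p_0<\dots<p_m$ in the poset $[k]\times[l]$. The sum of the coordinates increases strictly along a chain, so $m\le k+l$. Therefore
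\[
h(z)\in\NN_{k+l+1}(A\otimes A')=0.
\]
Similarly, $\NN A$ and $\NN A'$ vanish above degrees $k$ and $l$ respectively, so
\[
\alpha(z)\in(\NN A\otimes\NN A')_{k+l}=\NN_kA\otimes\NN_lA'=\KK\cdot(\overline{\iota_k}\otimes\overline{\iota_l}).\qedhere
\]
\end{proof}

\section{Path pairs of modules}\label{sec:pairs}

\subsection{Definitions}
The following notions are those of \cite[\S 8]{IP}. A \emph{path pair of modules} $\PPP=(A,B)$ consists of a simplicial module $A$ and submodules $B_n\subseteq A_n$ with $s_i(B_n)\subseteq B_{n+1}$ and $d_0(B_n),d_n(B_n)\subseteq B_{n-1}$. Writing $\overline B$ for the image of $B$ in $\NN A$, one puts
\[
\Omega\PPP=\omega(\NN A,\overline B),\qquad H_n\PPP=H_n(\Omega\PPP).
\]
The \emph{box product} of $\PPP=(A,B)$ and $\PPP'=(A',B')$ is $\PPP\bx\PPP'=(A\otimes A',B\diamond B')$, where $(B\diamond B')_n$ is spanned by the elements
\begin{equation}\label{eq:generators}
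s_\nu b\otimes s_\mu b',\qquad b\in B_k,\quad b'\in B'_l,\quad k+l=n,\quad(\mu,\nu)\in\Sh(k,l).
\end{equation}

\subsection{Eilenberg--Zilber theorem for path pairs}

\begin{theorem}[{cf. \cite[Th.~8.6]{IP}}]\label{th:main}
Let $\PPP=(A,B)$ and $\PPP'=(A',B')$ be path pairs of modules over a principal ideal domain $\KK$. Suppose that
\begin{itemize}
\item all the modules $A_n$ and $A'_n$ are free;
\item at least one of $\overline B\subseteq\NN A$ and $\overline{B'}\subseteq\NN A'$ is a direct summand in every degree.
\end{itemize}
Then $\varepsilon$ and $\alpha$ restrict to mutually inverse isomorphisms of complexes
\begin{equation}\label{eq:iso}
\Omega\PPP\otimes\Omega\PPP'\cong\Omega(\PPP\bx\PPP'),
\end{equation}
and for every $n$ there is a short exact sequence
\begin{equation}\label{eq:kunneth}
0\to\bigoplus_{i+j=n}H_i\PPP\otimes H_j\PPP'\to H_n(\PPP\bx\PPP')\to\bigoplus_{i+j=n-1}\mathsf{Tor}_1^\KK(H_i\PPP,H_j\PPP')\to0.
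\end{equation}
\end{theorem}

\begin{remark}
In \cite[Th.~8.6]{IP} the direct summand assumption is made for both factors. The ambient modules are printed there as $\NN_nB$ and $\NN_nB'$. We read them as $\NN_nA$ and $\NN_nA'$: these are the modules that contain $\overline B_n$ and $\overline{B'}_n$, and this is how the assumption is used in \cite{IP}. Example~\ref{ex:summand} shows that it cannot be dropped for both factors.
\end{remark}

The simplicial part of the theorem requires no assumptions.

\begin{proposition}\label{prop:box}
For any path pairs $\PPP,\PPP'$ over any commutative ring, $\varepsilon$ and $\alpha$ restrict to mutually inverse isomorphisms
\[
\omega(\NN A\otimes\NN A',\overline B\botimes\overline{B'})\cong\Omega(\PPP\bx\PPP').
\]
\end{proposition}

\begin{proof}
Put $E=\overline{B\diamond B'}$. Formula \eqref{eq:epsilon} and Lemma~\ref{lemma:vanishing}, applied to the generators \eqref{eq:generators}, give
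\[
\varepsilon(\overline B\botimes\overline{B'})\subseteq E,\qquad
\alpha(E)\subseteq\overline B\botimes\overline{B'},\qquad
h(E)=0.
\]
By the two inclusions, the chain maps $\varepsilon$ and $\alpha$ restrict to the complexes in the statement. We know that $\alpha\varepsilon=\id$. If $x\in\Omega(\PPP\bx\PPP')$, then $x\in E$ and $\partial x\in E$, and so
\[
x-\varepsilon\alpha(x)=\partial h(x)+h(\partial x)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The modules $\NN_nA$ and $\NN_nA'$ embed in $A_n$ and $A'_n$, so they are free. Proposition~\ref{prop:tensor} gives
\[
\Omega\PPP\otimes\Omega\PPP'=\omega(\NN A\otimes\NN A',\overline B\botimes\overline{B'}),
\]
and Proposition~\ref{prop:box} then gives \eqref{eq:iso}. The complexes $\Omega\PPP$ and $\Omega\PPP'$ consist of free modules over a principal ideal domain. Under \eqref{eq:iso}, their algebraic K\"unneth sequence \cite[Th.~3.6.3]{Weibel} becomes \eqref{eq:kunneth}.
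\end{proof}

\begin{corollary}
The isomorphism \eqref{eq:iso} and the sequence \eqref{eq:kunneth} hold for all path pairs over a field. Over a principal ideal domain they hold for all path pairs of the form $(\KK[X],\KK[Y])$, where $X$ is a simplicial set and $Y_n\subseteq X_n$.
\end{corollary}

\begin{proof}
Over a field the assumptions are automatic. In the second case the non-degenerate simplices form a basis of $\NN\KK[X]$, and $\overline{\KK[Y]}$ is spanned by a part of this basis.
\end{proof}

\begin{example}\label{ex:summand}
Let $\KK=\ZZ$, and let $X$ be obtained from $\Delta^2$ by collapsing the edges $01$ and $12$ to a point. Its non-degenerate simplices are a vertex $v$, an edge $e$ and a triangle $t$, with $d_0t=d_2t=s_0v$ and $d_1t=e$. Let $A=\ZZ[X]$, and let $B$ be spanned by $v$, $2e$, $t$ and their iterated degeneracies. An exterior face of $s_ib$ is either $b$ or a degeneracy of an exterior face of $b$, so $\PPP=(A,B)$ is a path pair.

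In $\NN A$ we have $\partial t=-e$ and $\partial e=0$, so $\Omega\PPP$ has the basis $v,2e,2t$. The element
\[
x=t\otimes2e+2e\otimes t\in\overline B\otimes\overline B
\]
is a cycle, and hence $\varepsilon(x)\in\Omega(\PPP\bx\PPP)$. But $\alpha\varepsilon(x)=x$ is not in $(\Omega\PPP\otimes\Omega\PPP)_3$, which is spanned by $4t\otimes e$ and $4e\otimes t$. Thus $\varepsilon:\Omega\PPP\otimes\Omega\PPP\to\Omega(\PPP\bx\PPP)$ is not surjective.
\end{example}

\section{Appendix. The classical homotopy via acyclic models}\label{sec:appendix}

Nothing in this section is new. The construction of $h$ is the method of acyclic models of Eilenberg and Mac Lane \cite{EMac}, applied as in \cite{EZ}.

\begin{proof}[Proof of Theorem~\ref{th:classical}]
By naturality it suffices to check $\alpha\varepsilon=\id$ on $\overline{\iota_k}\otimes\overline{\iota_l}$. When \eqref{eq:alpha} is applied to $\overline{s_\nu\iota_k\otimes s_\mu\iota_l}$, only the term $i=k$ can be non-zero, for degree reasons. Its first factor is degenerate unless $\nu=(k,\dots,k+l-1)$. For that shuffle the sign is $+1$ and the term is $\overline{\iota_k}\otimes\overline{\iota_l}$.

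Now consider the natural chain map $\varphi=(\id-\varepsilon\alpha)\rho:\CC(A\otimes A')\to\NN(A\otimes A')$. We construct natural homomorphisms $g_n:A_n\otimes A'_n\to\NN_{n+1}(A\otimes A')$ with $\partial g_n+g_{n-1}\partial=\varphi_n$. Since $\varphi_0=0$, we can start with $g_{-1}=g_0=0$. For $n\ge1$ put $\psi=\varphi_n-g_{n-1}\partial$. This map is natural, and
\[
\partial\psi=(\varphi_{n-1}-\partial g_{n-1})\partial=g_{n-2}\partial\partial=0.
\]
The complex $\NN\KK[\Delta^n\times\Delta^n]$ is exact in positive degrees: the operator $c$ that puts the vertex $(0,0)$ in front of a simplex satisfies $\partial c+c\partial=\id$ there. So $\psi(\iota_n\otimes\iota_n)=\partial y$ for some $y\in\NN_{n+1}\KK[\Delta^n\times\Delta^n]$. Set
\[
g_n(a\otimes a')=\NN(\hat a\otimes\hat a')(y).
\]
This expression is bilinear in $(a,a')$ and natural, and $\partial g_n=\psi$ by the naturality of $\psi$. Finally, composing $g$ with the natural chain section of $\rho$ gives a natural $h$ satisfying \eqref{eq:homotopy}.
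\end{proof}

\end{document}
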